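\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RM{\mathbb{R}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\tr{\mathrm{tr}}
\def\dv{\mathrm{div}}
\def\f{\varphi}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}
\numberwithin{equation}{section}

\title{Photon surfaces in stationary vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary, asymptotically flat vacuum spacetimes bounded by invariant photon surfaces, i.e.\ by timelike totally umbilical hypersurfaces. We prove that such a spacetime cannot rotate, and deduce that it is the exterior of the Schwarzschild photon sphere. Ergoregions are allowed, and neither axial symmetry nor analyticity is assumed. The proof is based on the construction of a maximal hypersurface meeting the boundary orthogonally.
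\end{abstract}

\maketitle

\section{Introduction}

A timelike hypersurface of a Lorentzian manifold is called a \emph{photon surface} if every light ray tangent to it at one point stays in it. These are exactly the timelike totally umbilical hypersurfaces \cite{cve,perlick}. In vacuum they have constant mean curvature, so they are the Lorentzian counterparts of extrinsic hyperspheres and totally geodesic hypersurfaces. The basic example is the photon sphere $r^{n-2}=nm$ of the Schwarzschild metric
$$
-\Big(1-\frac{2m}{r^{n-2}}\Big)dt^2+\Big(1-\frac{2m}{r^{n-2}}\Big)^{-1}dr^2+r^2g_{S^{n-1}},\qquad m>0 .
$$

Cederbaum \cite{ced} and Cederbaum and Galloway \cite{cg1,cg2} characterized this metric among \emph{static} asymptotically flat vacuum metrics by the presence of a photon surface, see also \cite{ccf}. Their theorems require the lapse to be constant on the time slices of the surface. Yoshino \cite{yoshino} conjectured that this is unnecessary for time independent surfaces.

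The question of what happens in \emph{stationary} spacetimes, which may rotate, already appears in \cite{ced}. In the Kerr family the photon sphere disappears as soon as the angular momentum is non-zero, and rotation is expected to be incompatible with photon surfaces, cf.~\cite{kg}. No local argument can show this, since the Taub--NUT metric is stationary, non-static and contains a photon surface. Local descriptions are available under axial symmetry \cite{kg} and for timelike Killing fields \cite{cgm}, but we know of no uniqueness theorem in the stationary class.

In this article we settle the stationary problem. Let $M$ be a connected manifold of dimension $n\ge3$ with non-empty compact boundary, such that the complement of a compact set is identified with the exterior of a ball in $\RM^n$. We put $r=|x|$ on this end. By a \emph{stationary exterior} we mean $L=\RM\times M$ with a smooth Ricci-flat Lorentzian metric $\bar g$ for which $\xi=\partial_t$ is a Killing field and the following conditions hold.
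\begin{enumerate}
\item[(H1)] The slices $t=\mathrm{const}$ are spacelike and $\partial L=\RM\times\partial M$ is timelike.
\item[(H2)] On the end, $\bar g$ differs from the Minkowski metric by $O_2(r^{-q})$ for some $q>\frac{n-2}2$, and the components $\bar g_{0i}$ are square integrable.
\item[(H3)] There are no horizons in $L$: every point can be joined to points with arbitrarily large $r$ by future directed and by past directed timelike curves in $L$.
\end{enumerate}
The Kerr and Myers--Perry metrics have the decay (H2). We do not assume that $\xi$ is timelike, so there may be an ergoregion, and it may meet the boundary. Our main result is the following

\begin{ath}\label{static}
Let $(L,\bar g)$ be a stationary exterior such that every component of $\partial L$ is a photon surface. Then $\xi$ is everywhere timelike and $\bar g$ is static. More precisely, there is a function $u$ on $M$ such that $\xi$ is orthogonal to the level sets of $t-u$.
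\end{ath}

This leads to a no-hair theorem in which no rotating family appears.

\begin{ath}\label{unique}
Under the assumptions of Theorem~\ref{static}, the boundary is connected and $(L,\bar g)$ is isometric to the region $r^{n-2}\ge nm$ of a Schwarzschild spacetime of mass $m>0$.
\end{ath}

Nothing is assumed about the topology of $M$, the sign of the mean curvature of $\partial L$, or the length of $\xi$ along $\partial L$. Photon surfaces which are not invariant under $\xi$ are not treated here.

Part of our argument resembles the approach of Jentsch, Moroianu and Semmelmann \cite{jms} to extrinsic hyperspheres. They split a parallel form along the hypersphere into its tangential and normal parts, observe that umbilicity gives closed equations for these parts, and transfer the result to the metric cone. We apply a similar splitting to the Killing form of $\xi$ and to the normal of a spacelike hypersurface (Lemma~\ref{restrict}). The resulting boundary relations give a gradient estimate for maximal hypersurfaces orthogonal to $\partial L$. They also remove the boundary term through which rotation enters the staticity argument of Sudarsky and Wald \cite{sw}.

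Maximal hypersurfaces in stationary spacetimes without timelike boundary were constructed by Chru\'sciel and Wald \cite{cw}, from whom we borrow the use of causality to bound the height. The interior gradient estimate is Bartnik's \cite{bartnik}. For free boundary problems of this kind under other boundary conditions see Lambert \cite{lambert}.

Theorem~\ref{static} does not give a constant lapse on the boundary, so the static theorems quoted above do not apply. To finish the proof of Theorem~\ref{unique} we join two copies of $M$ by a cylinder over $\partial M$, i.e.\ by a conformally rescaled piece of its metric cone. This adapts the doubling method of Bunting and Masood-ul-Alam \cite{bm}, the necks of \cite{cg1} and the mass-capacity argument of Bray \cite{bray}. The positive mass theorem provides the rigidity, as the holonomy classification does in \cite{jms}.

\section{Preliminaries}

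Let $(L,\bar g)$ be as in Theorem~\ref{static}, time oriented by $t$, with Levi-Civita connection $\bar\nabla$. We may assume $q<n-2$. We write $\Delta=\dv\,\mathrm{grad}$. The inward unit normal $\eta$ of $\partial L$ satisfies
\begin{equation}\label{umb}
\bar\nabla_X\eta=\lambda X\qquad\text{for all }X\in T\partial L ,
\end{equation}
with some function $\lambda$. We recall a standard fact (cf.~\cite[Lemma~2.1]{jms}, \cite{ced}).

\begin{elem}\label{const}
The function $\lambda$ is locally constant, and $\partial L$ has scalar curvature $n(n-1)\lambda^2$.
\end{elem}

\begin{proof}
Since $\bar g$ is Ricci-flat, the traced Codazzi equation gives $(n-1)d\lambda=0$, and the twice traced Gau\ss{} equation gives the scalar curvature $(n\lambda)^2-n\lambda^2$.
\end{proof}

Let $\cS\subset L$ be a spacelike hypersurface with induced metric $g$, connection $\nabla$ and future unit normal $U$. We put $K(X,Y)=\bar g(\bar\nabla_XU,Y)$ and $H=\tr K$. The Codazzi equation gives $\dv K=dH$. Hence $\sum_i\bar\nabla_{e_i}\bar\nabla_{e_i}U=\nabla H+|K|^2U$ at the centre of a normal frame $\{e_i\}$ of $\cS$. For a vector field $Z$ on $L$ with tangential part $Z^\top$, the function $z=-\bar g(Z,U)$ therefore satisfies
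\begin{align}
X(z)&=-K(X,Z^\top)-\bar g(\bar\nabla_XZ,U),\label{dz}\\
\Delta z&=|K|^2z-dH(Z^\top)-2\sum_{i,j}K(e_i,e_j)\,\bar g(\bar\nabla_{e_i}Z,e_j)\label{ddz}\\
&\qquad-\sum_i\bar g(\bar\nabla^2_{e_i,e_i}Z,U)-H\,\bar g(\bar\nabla_UZ,U).\notag
\end{align}
We decompose $\xi=\alpha U+\beta$ with $\beta$ tangent to $\cS$. The Killing equation gives
\begin{equation}\label{kid}
2\alpha K+\mathcal L_\beta g=0 .
\end{equation}
For $Z=\xi$ the last three terms of \eqref{ddz} vanish, because $\xi$ is Killing and $\bar g$ is Ricci-flat. Thus, if $H$ is the restriction of a function $f$ with $\xi(f)=0$, then
\begin{equation}\label{lapse}
\Delta\alpha=\big(|K|^2+U(f)\big)\alpha .
\end{equation}

The next lemma resembles \cite[Lemma~3.1]{jms}.

\begin{elem}\label{restrict}
Let $i:\partial L\to L$ be the inclusion. Then
\begin{equation}\label{form}
i^*(\eta\lrcorner\, d\xi^\flat)=2\lambda\, i^*\xi^\flat .
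\end{equation}
If $\cS$ meets $\partial L$ orthogonally along $\Sigma$, then the following hold on $\Sigma$:
\begin{enumerate}
\item[(i)] $\nabla_X\eta=\lambda X$ and $K(\eta,X)=0$ for all $X\in T\Sigma$;
\item[(ii)] $\eta(z)=-\bar g(\bar\nabla_\eta Z,U)$ for every vector field $Z$ tangent to $\partial L$;
\item[(iii)] $\eta(\alpha)=\lambda\alpha$.
\end{enumerate}
\end{elem}

\begin{proof}
For $X$ tangent to $\partial L$ we have
$$
d\xi^\flat(\eta,X)=-2\bar g(\bar\nabla_X\xi,\eta)=2\bar g(\xi,\bar\nabla_X\eta)=2\lambda\,\bar g(\xi,X).
$$
Orthogonality means that $U$ is tangent to $\partial L$ and $\eta$ is tangent to $\cS$. So (i) consists of the two components of \eqref{umb}. If $Z$ is tangent to $\partial L$, then $Z^\top\in T\Sigma$, and (ii) follows from (i) and \eqref{dz}. Finally (ii) and \eqref{form} give $\eta(\alpha)=-\frac12d\xi^\flat(\eta,U)=\lambda\alpha$.
\end{proof}

\begin{ere}\label{orth}
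We may assume that the slices $t=\mathrm{const}$ meet $\partial L$ orthogonally. Indeed, let $y\ge0$ be a collar coordinate on $M$. Put $c=\bar g(dt,dy)/\bar g(dy,dy)$ on $\partial M$ and extend it independently of $y$. Along $\partial L$ the covectors $dt-\theta c\,dy$ are timelike for $-\delta\le\theta\le1$, with some $\delta>0$. Choose a compactly supported function $f$ on $[0,\infty)$ with $f(0)=0$, $f'(0)=1$ and $-\delta\le f'\le1$. For small $\varepsilon$ the function $t-\varepsilon c f(y/\varepsilon)$ has the required properties.
\end{ere}

We denote by $\omega$ the volume of the unit sphere $S^{n-1}$ and by $S_R$ the coordinate sphere $r=R$. The mass of an asymptotically flat end is defined by
$$
2(n-1)\omega\, m=\lim_{R\to\infty}\int_{S_R}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r}.
$$
The positive mass theorem will only be needed for Theorem~\ref{unique}. It is due to Schoen and Yau \cite{sy1} in low dimensions and to Witten \cite{witten} for spin manifolds. For arbitrary dimensions see \cite{sy2,bw}.

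\begin{ath}[Positive mass theorem]\label{pmt}
Let $W^n$, $n\ge3$, be a complete Riemannian manifold without boundary which, outside a compact set, consists of finitely many asymptotically flat ends of order $q>\frac{n-2}2$. If the scalar curvature is non-negative and integrable, then every end has non-negative mass.
\end{ath}

\section{Maximal hypersurfaces and staticity}

In this section we construct a maximal hypersurface orthogonal to $\partial L$ and show that it is orthogonal to $\xi$.

\subsection{Spacelike graphs}
A covector $p\in T_x^*M$ is called \emph{admissible} if $dt-p$ is timelike and lies in the same cone as $dt$. The admissible covectors at $x$ form an open convex set containing $0$. This set is unbounded in the ergoregion. For admissible $p$ let
$$
\alpha=\big(-\bar g(dt-p,dt-p)\big)^{-1/2},\qquad U=-\alpha\,(dt-p)^\sharp ,
$$
and let $Y(p)\in T_xM$ be the projection of $U$.

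If $du$ is admissible, then the graph $\cS=\{t=u\}$ is spacelike, with normal $U$ and with $-\bar g(\xi,U)=\alpha>0$. We identify $\cS$ with $M$. Its mean curvature is $\dv_\mu Y(du)$, where $\mu$ is the volume density on $M$ obtained by contracting that of $\bar g$ with $\xi$. It is orthogonal to $\partial L$ if and only if $Y(du)$ is tangent to $\partial M$. The derivative of $U$ with respect to $p$ in the direction $w$ is $\alpha(w^\sharp)^\top$. Therefore
\begin{equation}\label{ell}
w'\big(D_pY(w)\big)=\alpha\, g^{-1}(w,w')
\end{equation}
is symmetric and positive definite.

Let $T$ be the future unit normal and $h=\dv_\mu Y(0)$ the mean curvature of the slices $t=\mathrm{const}$. By Remark~\ref{orth}, $T$ is tangent to $\partial L$. Put $M_R=M\setminus\{r>R\}$. For $s\in[0,1]$ we look for $u$ on $M_R$, with $du$ admissible, such that
\begin{equation}\label{pde}
\dv_\mu Y(du)=s\,h,\qquad Y(du)\text{ is tangent to }\partial M,\qquad u=0\text{ on }S_R .
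\end{equation}
For $s=1$ this is solved by $u=0$.

We fix $r_0$ so large that, for $r\ge r_0$, the field $\xi$ is timelike, admissible covectors have Euclidean length at most $2$, and the form \eqref{ell} is bounded below by a positive multiple of the Euclidean metric. In the next two subsections $u$ is a smooth solution of \eqref{pde} and $R$ is large. The positive constants $c,C$ do not depend on $R$, $s$ or $u$.

\subsection{The height estimate}

\begin{elem}\label{height}
We have $|u|\le C$ and $\int_{r_0\le r\le R}|du|^2\le C$. Moreover $|du|\le\frac12$ on $S_R$.
\end{elem}

\begin{proof}
Fix $x_0\in S_{r_0}$. In the region $r\ge r_0$ any two orbits of $\xi$ can be joined by timelike curves of either time orientation. By (H3), every point $(0,x)$ thus lies in the chronological past of one point of $\RM\times\{x_0\}$ and in the chronological future of another. Chronological pasts and futures are open, and $M_{r_0}$ is compact. Hence there are $C$ and $R_0$ such that
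$$
(-C,x_0)\ll(0,x)\ll(C,x_0)\quad\text{within }\RM\times M_{R_0},\qquad\text{for all }x\in M_{r_0}.
$$
Since $t-u$ increases along future directed timelike curves, we obtain for $R\ge R_0$
\begin{equation}\label{osc}
|u-u(x_0)|\le C\qquad\text{on }M_{r_0}.
\end{equation}

Multiplying \eqref{pde} by $u$ and integrating by parts gives
$$
\int_{M_R}du\big(Y(du)-Y(0)\big)\,\mu=(s-1)\int_{M_R}du\big(Y(0)\big)\,\mu .
$$
By \eqref{ell} the integrand on the left is non-negative, and it is at least $c|du|^2$ for $r\ge r_0$. On the right, the integral over $M_{r_0}$ is bounded, as one sees from \eqref{osc} by replacing $u$ with $u-u(x_0)$ and integrating by parts. The remaining integral is at most $C\|du\|_{L^2(r\ge r_0)}$, because $Y(0)$ is square integrable by (H2). This proves the bound for $\int|du|^2$.

Extend $u$ by zero. The Sobolev inequality bounds $u$ in $L^{2n/(n-2)}(r\ge r_0)$. Since $|du|\le2$ there, $u$ is uniformly bounded for $r\ge r_0$. By \eqref{osc} we get $|u|\le C_0$ everywhere, for some constant $C_0$.

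Finally, fix a smooth function $b$ on some interval $[0,d]$ with $b(0)=0$, $b(d)\ge C_0$, $0\le b'\le\frac12$ and $b''<0$. On the collar $R-d\le r\le R$, the graphs of $\pm b(R-r)$ have mean curvature
$$
\pm b''(1-b'^2)^{-3/2}+o(1)\qquad(R\to\infty),
$$
whereas $sh=o(1)$. The operator in \eqref{pde} is elliptic and depends only on the derivatives of $u$. So the maximum principle gives $|u|\le b(R-r)$ on the collar, and hence $|du|\le\frac12$ on $S_R$.
\end{proof}

\subsection{The gradient estimate}
We need two bounds. The function $v=-\bar g(T,U)\ge1$ measures how close the graph is to being null. The function $\alpha$ measures how close it is to being tangent to $\xi$, which can happen in the ergoregion.

\begin{elem}\label{grad}
We have $v\le C$ and $\alpha\ge c$.
\end{elem}

\begin{proof}
By Lemma~\ref{height} both bounds hold on $S_R$. Let $\tau$ be obtained from $t$ by adding a small compactly supported function on $M$, chosen so that $d\tau$ is timelike and $\eta(\tau)\ge c$ on $\partial L$. Then $\xi(\tau)=1$, and $\tau$ is bounded on $\cS$.

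We measure tensors on $L$ with the Riemannian metric $\bar g+2T^\flat\otimes T^\flat$, and tensors on $\cS$ with $g$. By (H2), the tensors $\xi$, $h$, $dh$, $d\tau$, $\bar\nabla^2\tau$, $\bar\nabla T$ and $\bar\nabla^2T$ are bounded. The vector $U$ and the unit vectors of $\cS$ have length at most $\sqrt2\,v$ in this Riemannian metric, and $g(T^\top,T^\top)=v^2-1$. Let $\kappa$ be the operator norm of $K$. From \eqref{dz} and \eqref{ddz} we get
\begin{equation}\label{v}
|\nabla v|\le\kappa v+Cv^2,\qquad \Delta v\ge v|K|^2-Cv^2|K|-Cv^3 .
\end{equation}
Moreover $U(\tau)\ge cv$, $|\nabla\tau|^2=\bar g(d\tau,d\tau)+U(\tau)^2$ and $\Delta\tau=\tr_g\bar\nabla^2\tau+H\,U(\tau)$. Hence
\begin{equation}\label{tau}
|\nabla\tau|^2\ge cv^2-C,\qquad|\Delta\tau|\le Cv^2 .
\end{equation}
On $\partial M$, Lemma~\ref{restrict} gives
\begin{equation}\label{bdry}
|\eta(v)|\le Cv,\qquad|\eta(\log\alpha)|\le C .
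\end{equation}

Consider first $\log v+A\tau$, where $A$ is a large constant. By \eqref{bdry} its inward derivative on $\partial M$ is positive, so its maximum is not attained there. Since $H$ is bounded,
$$
|K|^2\ge\kappa^2+\frac{(\kappa-|H|)^2}{n-1}\ge\Big(1+\frac1n\Big)\kappa^2-C .
$$
Together with \eqref{v} this yields $\Delta\log v\ge c|\nabla\log v|^2-Cv^2$. At an interior maximum we have $\nabla\log v=-A\nabla\tau$, and \eqref{tau} gives
$$
0\ge cA^2(cv^2-C)-C(1+A)v^2 .
$$
For a fixed large $A$ this bounds $v$ at the maximum point. As $\tau$ is bounded, $v\le C$ everywhere.

Now $\alpha$ and $|\beta|$ are bounded above, and \eqref{v} becomes $|\nabla v|\le C(|K|+1)$ and $\Delta v\ge\frac34|K|^2-C$. Consider $-\log\alpha+4v+A\tau$, with a new large constant $A$. Again \eqref{bdry} excludes a maximum on $\partial M$. At an interior maximum, \eqref{lapse} gives
$$
0\ge|\nabla\log\alpha|^2+2|K|^2-C(1+A),\qquad A\nabla\tau=\nabla\log\alpha-4\nabla v .
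$$
It follows that $A^2|\nabla\tau|^2\le C(1+A)$ at this point. On the other hand,
$$
1=\xi(\tau)=\alpha\,U(\tau)+\beta(\tau)\le C\alpha+C|\nabla\tau| .
$$
For a fixed large $A$ the last term is at most $\frac12$. Thus $\alpha\ge c$ at the maximum point. As $v$ and $\tau$ are bounded, $\alpha$ has a uniform positive lower bound everywhere.
\end{proof}

\subsection{Existence}

\begin{epr}\label{max}
There is a smooth function $u$ on $M$ whose graph is spacelike, maximal and orthogonal to $\partial L$. It satisfies $v\le C$, $\alpha\ge c$ and $du\in L^2$.
\end{epr}

\begin{proof}
Fix a large $R$, and let $J\subset[0,1]$ be the set of those $s$ for which \eqref{pde} has a solution of class $C^{2,1/2}$. Such solutions are smooth, and $1\in J$. By \eqref{ell}, the linearization of \eqref{pde} is a divergence form operator without zero order term, with conormal condition on $\partial M$ and Dirichlet condition on $S_R$. It is invertible, so $J$ is open.

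Since $dt-du=-U^\flat/\alpha$ and $c\le\alpha\le C$, Lemma~\ref{grad} confines $du$ to a compact set of admissible covectors. For uniformly elliptic quasilinear equations in divergence form with Dirichlet or conormal conditions, a $C^1$ bound implies a H\"older bound for the gradient up to the boundary (\cite[Ch.~13]{gt}, \cite[Ch.~10]{lu}). Schauder theory then bounds all higher derivatives. Hence $J$ is closed, and $0\in J$.

These estimates are local, so on each compact subset of $M$ they are independent of $R$. A subsequence of the solutions with $s=0$ therefore converges locally smoothly as $R\to\infty$. The bounds of Lemmas~\ref{height} and \ref{grad} pass to the limit.
\end{proof}

\subsection{Staticity}
Let $\cS$ be the graph given by Proposition~\ref{max}. On the end, its metric $g$ is uniformly equivalent to the Euclidean one, and
\begin{equation}\label{shift}
\beta^\flat=\bar g_{0i}\,dx^i+\bar g_{00}\,du
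\end{equation}
is square integrable. From $\dv K=0$ and \eqref{kid} we obtain
$$
\dv\big(K(\beta,\cdot)\big)=-\alpha|K|^2 .
$$
Along $\partial M$ the field $\beta$ is tangent to the boundary, so $K(\beta,\eta)=0$ by Lemma~\ref{restrict}(i). Let $\chi$ be a compactly supported function, equal to $1$ on $M_R$, with $|d\chi|\le C/R$. Then $\int\chi^2\alpha|K|^2=2\int\chi\, K(\beta,\nabla\chi)$, and therefore
$$
\int_M\chi^2\alpha|K|^2\le4\int_M\alpha^{-1}|\beta|^2|d\chi|^2\le\frac C{R^2}.
$$
Thus $K=0$, and $\beta$ is a Killing field of $g$ by \eqref{kid}.

It remains to show that $\beta=0$. The equation $K=0$ says that $\bar\nabla^2(t-u)$ vanishes on $T\cS$. As $du$ is bounded, this gives $\partial^2u=O(r^{-1-q})$. Hence $du$ has a limit at infinity. The limit is zero because $du\in L^2$, and so $du=O_1(r^{-q})$. It follows that $g-\delta=O_1(r^{-q})$ and, by \eqref{shift}, that
$$
B(R):=\sup_{r\ge R}\,r^q\big(|\beta|+r|\nabla\beta|\big)<\infty .
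$$
By the Gau\ss{} equation the curvature of $g$ is $O(r^{-2-q})$. Since $\beta$ is Killing, we get $|\nabla^2\beta|\le CB(R)\,r^{-2-2q}$ for $r\ge R$. Integrating twice from infinity along coordinate rays gives
$$
|\beta|+r|\nabla\beta|\le CB(R)\,r^{-2q}\qquad(r\ge R).
$$
Thus $B(R)\le CR^{-q}B(R)$, and $B(R)=0$ for large $R$. A Killing field vanishing on an open subset of a connected manifold is zero. Hence $\xi=\alpha U$ along $\cS$, and then along all its translates. This proves Theorem~\ref{static}.\qed

\section{Uniqueness}

Replacing $t$ with $t-u$, we can now write $\bar g=-N^2dt^2+g$ with $N=\alpha>0$. In terms of the original coordinates, $N^2=-\bar g_{00}$ and $g_{ij}=\bar g_{ij}-\bar g_{0i}\bar g_{0j}/\bar g_{00}$. So $N-1$ and $g-\delta$ are $O_2(r^{-q})$. The vacuum equations read
\begin{equation}\label{vac}
N\,\Ric=\nabla^2N,\qquad\Delta N=0,\qquad\scal=0 .
\end{equation}
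On each component $\Sigma$ of $\partial M$, Lemmas~\ref{const} and \ref{restrict} give
\begin{equation}\label{sig}
\nabla_X\eta=\lambda X,\qquad\eta(N)=\lambda N,\qquad\scal_\Sigma=n(n-1)\lambda^2+2\,\frac{\Delta_\Sigma N}N .
\end{equation}
The mass of $g$ satisfies $(n-1)(n-2)\omega\, m=-\lim\int_{S_R}r\,\Ric(\partial_r,\partial_r)$, see \cite{mt}. By \eqref{vac}, both $\Ric(\partial_r,\partial_r)-\partial_r^2N$ and the Euclidean Laplacian of $N$ are $O(r^{-2-2q})$. This gives the usual formula
\begin{equation}\label{komar}
(n-2)\,\omega\, m=\lim_{R\to\infty}\int_{S_R}\partial_rN .
\end{equation}

\subsection{The sign of the mean curvature}
The following is a version of the familiar fact that trapped surfaces are not visible from infinity (cf.~\cite{gm,cg1}).

\begin{elem}\label{sign}
We have $\lambda>0$ on $\partial M$ and $N<1$ on $M$.
\end{elem}

\begin{proof}
Suppose that $\lambda\le0$ on a component $\Sigma$. Choose $R$ so large that $S_R$ has positive mean curvature. By \eqref{sig}, $\partial M$ is totally geodesic for the optical metric $N^{-2}g$. Let $\gamma$ be a shortest curve from $\Sigma$ to $S_R$ in this metric. It is also a shortest curve in the double of $M_R$ along $\partial M$, whose metric is $C^2$. So it is a geodesic. It meets $\partial M$ only at its initial point, since otherwise it would be tangent to $\partial M$ and stay there.

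Optically parallel hypersurfaces along $\gamma$ move with normal speed $N$ in $(M,g)$. Let $\nu$ be their unit normal in the direction of $\gamma$, let $k$ be their second fundamental form, and let $\Delta'$ be their Laplacian. By \eqref{vac},
$$
\partial_s\tr k=-\Delta'N-\big(|k|^2+\Ric(\nu,\nu)\big)N=\nu(N)\,\tr k-N|k|^2 .
$$
Hence $\partial_s(N^{-1}\tr k)=-|k|^2\le0$. At the midpoint of $\gamma$ the hypersurfaces parallel to $\Sigma$ and to $S_R$ are both smooth. The first has $\tr k\le0$ and the second has $\tr k>0$. But by minimality of $\gamma$ the first touches the second from the inner side, so its mean curvature is at least as large. This is a contradiction.

Now $\eta(N)>0$, so the harmonic function $N$ is non-constant and has no maximum on $\partial M$. Thus $N<1$.
\end{proof}

\subsection{Doubling across a cylinder}
For each component $\Sigma$ we define $k>0$ and $\ell>0$ by
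$$
k^2=\frac{n(n-2)}4\lambda^2,\qquad k\tanh k\ell=\frac{n-2}2\lambda,\qquad\text{so that}\quad k\coth k\ell=\frac n2\lambda .
$$
Let $W$ be obtained from two copies $M_\pm$ of $M$ by joining corresponding boundary components with the Riemannian products $[-\ell,\ell]\times\Sigma$. We denote the resulting Lipschitz metric again by $g$. With $a=\frac{4(n-1)}{n-2}$, the quadratic form of its conformal Laplacian is
$$
Q(\f)=\int_W\big(a|d\f|^2+\scal\,\f^2\big)-2(n-1)\int_{\partial M_+\cup\,\partial M_-}\lambda\f^2 .
$$
Here the scalar curvature is computed on the smooth pieces, and the last term accounts for the jump of the mean curvature.

Let $\cH$ be the completion of $C_c^\infty(W)$ in the norm $\|d\f\|_{L^2}$. Let $\f_\pm$ be a smooth function equal to $1$ near the infinity of $M_\pm$ and to $0$ near the other infinity. We put
$$
I(g)=\inf\{Q(\f)\ :\ \f\in\f_++\cH\},
$$
and use the same notation for compactly supported modifications of $g$.

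\begin{elem}\label{lower}
The form $Q$ is coercive on $\cH$, and $I(g)\ge2(n-1)\omega\, m$. If equality holds, then the minimizer equals $\frac12(1+N)$ on $M_+$.
\end{elem}

\begin{proof}
By \eqref{sig}, every function $\f$ on $\Sigma$ satisfies
\begin{equation}\label{slice}
\int_\Sigma\big(2|d\f|^2+\scal_\Sigma\,\f^2\big)=\int_\Sigma\big(2N^2|d(\f/N)|^2+ak^2\f^2\big)\ge ak^2\int_\Sigma\f^2 .
\end{equation}
For a function $\f$ on $W$ write $\f|_{M_\pm}=e\pm o$, with functions $e,o$ on $M$. On each segment $[-\ell,\ell]\times\{x\}$, the minimum of $\int(\f'^2+k^2\f^2)$ with end values $e\pm o$ is
$$
2k\tanh(k\ell)\,e^2+2k\coth(k\ell)\,o^2=(n-2)\lambda e^2+n\lambda o^2 .
$$
The last term of $Q$ equals $-a(n-2)\int_{\partial M}\lambda(e^2+o^2)$. Applying \eqref{slice} on the slices of the cylinders and using $a>2$, we obtain
\begin{equation}\label{eo}
Q(\f)\ge2a\Big(\int_M|de|^2+\int_M|do|^2+\int_{\partial M}\lambda o^2\Big).
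\end{equation}

In particular $Q(\f)$ controls the Dirichlet integrals over $M_\pm$. For $\f\in\cH$ these control the $L^2$ norm on $\partial M_\pm$, by the Sobolev and trace inequalities. Since \eqref{slice} also gives $Q(\f)\ge(a-2)\int_W|d\f|^2-C\int_{\partial M_+\cup\,\partial M_-}\f^2$, the form $Q$ is coercive.

For $\f\in\f_++\cH$, both $e$ and $o$ have the value $\frac12$ at infinity. As $\Delta N=0$ and $\eta(N)=\lambda N$, the unique minimizer of the right hand side of \eqref{eo} is $e=\frac12$, $o=\frac12N$. By Green's formula and \eqref{komar}, the minimum is $\frac a2(n-2)\omega\, m=2(n-1)\omega\, m$.
\end{proof}

\begin{elem}\label{upper}
Let $\dot g$ be a symmetric $2$-tensor with compact support in the interior of $M_+$, and let $g_s=g+s\dot g$. Then $I(g_s)\le2(n-1)\omega\, m$ for all small $|s|$.
\end{elem}

\begin{proof}
For small $|s|$ the form $Q_s$ of $g_s$ is still coercive. We first smooth the metric, in the spirit of \cite{miao}. Near $\partial M_\pm$ it has the form $dy^2+\gamma_{\max(y,0)}$, where $dy^2+\gamma_y$, $y\ge0$, is the metric of $M$ in normal coordinates. Replace $\max(y,0)$ by its convolution $\chi_\varepsilon$ with a non-negative even mollifier supported in $[-\varepsilon,\varepsilon]$. The resulting smooth metric $g'$ agrees with $g_s$ outside $|y|\le\varepsilon$. In this strip its scalar curvature is $-2(n-1)\lambda\chi_\varepsilon''(y)+O(1)$.

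We have $\chi_\varepsilon''\ge0$ and $\int\chi_\varepsilon''=1$. Moreover, the integrals of $\f^2$ over the slices $|y|\le\varepsilon$ differ by $O(\sqrt\varepsilon)\|\f\|^2_{H^1(V)}$, where $V$ is a fixed compact neighbourhood of the strips. So the form $Q'$ of $g'$ satisfies $|Q'(\f)-Q_s(\f)|\le o(1)\|\f\|^2_{H^1(V)}$. Thus $Q'$ is coercive for small $\varepsilon$, and $I(g')\to I(g_s)$. It suffices to bound $I(g')$.

For $b\ge0$ let $\psi_b$ be the unique minimizer of $Q'$ in $\f_++b\f_-+\cH$. It depends affinely on $b$ and solves $a\Delta\psi_b=\scal_{g'}\psi_b$. Since $|\psi_b|$ is also a minimizer, we have $\psi_b\ge0$, and $\psi_b>0$ by the strong maximum principle. Outside a compact set $\psi_b$ is harmonic, and it approaches its limits $1$ and $b$ at the rate $O_2(r^{-q})$.

For $b>0$ the metric $\psi_b^{4/(n-2)}g'$ is therefore complete, asymptotically flat and scalar-flat. Theorem~\ref{pmt}, applied to the end of $M_+$, gives
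$$
2(n-1)\omega\, m-a\lim_{R\to\infty}\int_{S_R\subset M_+}\partial_r\psi_b\ \ge\ 0 .
$$
We let $b\to0$. For $b=0$, integration by parts shows that the subtracted term is $Q'(\psi_0)=I(g')$.
\end{proof}

\subsection{The metric cone}

\begin{epr}\label{flat}
The metric $\hat g=\big(\frac{1+N}2\big)^{4/(n-2)}g$ on $M$ is Ricci-flat.
\end{epr}

\begin{proof}
By Lemmas~\ref{lower} and \ref{upper} we have $I(g_s)\le I(g)=Q(\psi)$, where the minimizer $\psi$ equals $\frac12(1+N)$ on $M_+$. For $\f\in\cH$, coercivity and $Q(\psi,\f)=0$ give
$$
Q_s(\psi+\f)\ge Q_s(\psi)-C|s|\,\|d\f\|_{L^2}+c\|d\f\|_{L^2}^2\ge Q_s(\psi)-Cs^2 .
$$
Hence $Q_s(\psi)-Q(\psi)\le Cs^2$ for both signs of $s$, and the derivative of $Q_s(\psi)$ at $s=0$ vanishes. This derivative is the first variation of the total scalar curvature of $\hat g$ in the direction $\psi^{4/(n-2)}\dot g$. Since $\dot g$ is arbitrary, the Einstein tensor of $\hat g$ vanishes.
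\end{proof}

We can now identify the metric. By \eqref{vac} and the conformal change formula for the Ricci tensor, Proposition~\ref{flat} is equivalent to
\begin{equation}\label{hess}
(1-N^2)\,\nabla^2N=\frac{2N}{n-2}\big(|dN|^2g-n\,dN\otimes dN\big).
\end{equation}
For $X$ tangent to $\partial M$, the Codazzi equation gives $\nabla^2N(\eta,X)=N\Ric(\eta,X)=0$. Then \eqref{hess} yields $\eta(N)X(N)=0$. So $N$ is locally constant on $\partial M$.

Put $F=\big(\frac{1+N}{1-N}\big)^{2/(n-2)}$. Modulo multiples of the metric, \eqref{hess} gives
$$
\hat\nabla^2N\equiv-\frac{2\,(2+(n-2)N)}{(n-2)(1-N^2)}\,dN\otimes dN=-\frac{F''(N)}{F'(N)}\,dN\otimes dN .
$$
Thus $\hat\nabla^2F=\sigma\hat g$ for some function $\sigma$. Taking the divergence and using Proposition~\ref{flat}, we see that $\sigma$ is constant. Since $g$ and $\hat g$ are scalar-flat, the function $F^{-(n-2)/2}=\frac2{1+N}-1$ is $\hat g$-harmonic. This means that $|dF|^2_{\hat g}=2\sigma F$. Hence $\sigma>0$, and $\rho=\sqrt{2F/\sigma}$ satisfies
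$$
|d\rho|_{\hat g}=1,\qquad\hat\nabla^2(\rho^2/2)=\hat g .
$$

The gradient of $\rho$ is normal to $\partial M$ and points inwards. So its flow is defined for all positive times, and the orbits starting on one component $\Sigma$ fill an open and closed subset of $M$. Therefore $\partial M=\Sigma$, and $(M,\hat g)$ is a truncated metric cone
$$
\big([\rho_0,\infty)\times\Sigma,\ d\rho^2+\rho^2\gamma\big).
$$
The curvature of a cone scales like $\rho^{-2}$, whereas that of $\hat g$ is $O(\rho^{-2-q})$. Thus $\hat g$ is flat and $\gamma$ has constant curvature $1$. Every loop in $\Sigma$ can be pushed by the flow into the simply connected region $r>r_0$, so $(\Sigma,\gamma)$ is the unit sphere.

By the definition of $\rho$, the function $\frac{1-N}{1+N}$ is a positive multiple of $\rho^{2-n}$. The factor is $\frac m2$ by \eqref{komar}. Consequently
$$
N=\frac{1-\frac m2\rho^{2-n}}{1+\frac m2\rho^{2-n}},\qquad g=\Big(1+\frac m2\rho^{2-n}\Big)^{\frac4{n-2}}\big(d\rho^2+\rho^2g_{S^{n-1}}\big),
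$$
which is the Schwarzschild metric of mass $m>0$ in isotropic form. In terms of the area radius $r$ we have $\lambda=N/r$ and $\eta(N)=(n-2)m\,r^{1-n}$. The condition $\eta(N)=\lambda N$ then becomes $r^{n-2}=nm$. This proves Theorem~\ref{unique}.\qed

\end{document}
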